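\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Pj}{\mathbb P^1}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\cO}{\overline\Omega}
\newcommand{\vari}{\mathcal V_1(\cO)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimality of combs for large exponents]{Dirichlet conditions in Poincar\'e--Sobolev inequalities: optimality of combs for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

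\begin{abstract}
We consider the connected Dirichlet regions of length $L$ that minimize the constant of the embedding of $H^1$ into $L^q$ on a planar domain. For super-homogeneous exponents, Zucco asked for the $\Gamma$-limit as $L\to\infty$ and for the asymptotically optimal configurations, and conjectured that combs are optimal. We solve this problem for quadratic energies and all $q$ above an absolute constant. The $\Gamma$-limit is an explicit supremal functional, combs are asymptotically optimal and, for the Laplacian, every asymptotically optimal sequence resembles a family of equally spaced straight lines near most points. The proof rests on two sharp inequalities for simply connected domains, with equality for strips. The first says that the Cheeger constant times the maximal conformal radius is at least $4/\pi$. The second says that, for large $q$, the strip has the least Poincar\'e--Sobolev constant among domains with a given Cheeger constant.
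\end{abstract}

\maketitle

\section{Introduction}

This paper is about where to put a long connected Dirichlet region in order to make a Poincar\'e--Sobolev inequality as strong as possible. The data are:
\begin{itemize}
\item[-] an exponent $2<q<\infty$;
\item[-] a bounded Lipschitz domain $\Omega\subset\R^2$;
\item[-] a continuous weight $f>0$ on $\cO$;
\item[-] a continuous field $A$ of symmetric positive definite matrices on $\cO$, with largest eigenvalue $a_{\max}(x)$.
\end{itemize}
Let $\mathcal A_L(\Omega)$ be the class of continua (compact connected sets) $\Sigma\subset\cO$ with $0<\cH(\Sigma)\le L$. For such a set put
\[
C(\Omega,\Sigma):=\sup_u\frac{\big(\int_\Omega f|u|^q\big)^{2/q}}{\int_\Omega A\nabla u\cdot\nabla u},
\]
where $u$ ranges over the nonzero functions in $H^1(\Omega)$ that vanish quasi-everywhere on $\Sigma$. We study, as $L\to\infty$, the problem
\begin{equation}\label{problem}
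\min\{C(\Omega,\Sigma):\ \Sigma\in\mathcal A_L(\Omega)\}.
\end{equation}

The same problem can be posed for the embedding of $W^{1,p}$ into $L^q$, and its asymptotics are known when $q\le p$. For the compliance ($q=1$), Buttazzo and Santambrogio \cite{BS} found the $\Gamma$-limit up to a constant. Tilli \cite{T} identified the constant by showing that \emph{combs}, made of equally spaced parallel segments, are asymptotically optimal. Tilli and Zucco \cite{TZ1,TZ2} treated the first eigenvalue and introduced varifolds to record the orientation of $\Sigma$. Zucco \cite{Z} covered the range $q\le p$. In the last section of \cite{Z} he left the \emph{super-homogeneous} case $q>p$ as an open problem, and conjectured a supremal $\Gamma$-limit and the optimality of combs.

The sharp lower bounds in these works use test functions of the distance to $\Sigma$, as in P\'olya's method of interior parallels \cite{P}. This succeeds because, for $q\le p$, the best functions in a long rectangle essentially depend on one variable. For $q>p$ the extremal of a strip is a localized function of both variables \cite{BBP}, and the bound given by interior parallels is no longer sharp, even for convex sets \cite{B}. Estimates through the inradius or the Cheeger constant (see \cite{BB}) have the right order but do not give the constant. The question is therefore the following:
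\begin{quote}
\emph{can a network with curved or branching cells, or with cells of variable width, confine every localized function better than a comb of the same length?}
\end{quote}
We show that it cannot, when $p=2$ and $q$ is large. In place of the distance function we use the conformal radius, for which we prove a sharp isoperimetric inequality with a remainder.

Section~\ref{s.main} states the results. Section~\ref{s.tools} proves the sharp inequalities. The two halves of the $\Gamma$-convergence are in Sections~\ref{s.inf} and~\ref{s.sup}, and Section~\ref{s.opt} describes the optimal configurations. Section~\ref{s.open} discusses the exponents that are not covered.

\section{Main results}\label{s.main}

We use the setting of \cite{TZ2,Z}. Let $\Pj$ be the set of unit vectors up to sign, and let $\vari$ be the space of probability measures on $\cO\times\Pj$ with the weak-* topology. A set $\Sigma\in\mathcal A_L(\Omega)$ has a unit normal $\xi_\Sigma$ at $\cH$-almost every point, and it defines $\theta_\Sigma\in\vari$ by
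\[
\int\varphi\,d\theta_\Sigma=\frac1{\cH(\Sigma)}\int_\Sigma\varphi(x,\xi_\Sigma(x))\,d\cH(x).
\]
For $p=2$, the functional in the open problem of \cite{Z} is
\[
G_L(\theta):=\begin{cases}L^{4/q}\,C(\Omega,\Sigma)&\text{if $\theta=\theta_\Sigma$ with $\Sigma\in\mathcal A_L(\Omega)$,}\\ +\infty&\text{otherwise.}\end{cases}
\]

For an open set $U\subset\R^2$ let
\[
C_q(U):=\sup_{u\in H^1_0(U)\setminus\{0\}}\frac{\|u\|_q^2}{\|\nabla u\|_2^2},\qquad c_q:=C_q\big(\R\times(0,1)\big).
\]
We also set
\[
|\xi|_x:=(A(x)\xi\cdot\xi)^{1/2},\qquad g(x):=f(x)^{1/2}\,(\det A(x))^{(2-q)/8}.
\]
Given $\theta\in\vari$, let $\rho$ be the density of the absolutely continuous part of its first marginal, and let $\{\nu_x\}$ be its disintegration with respect to that marginal. Define
\[
G_\infty(\theta):=c_q\left(\esssup_{x\in\Omega}\frac{g(x)}{\rho(x)\int_{\Pj}|\xi|_x\,d\nu_x(\xi)}\right)^{4/q},
\]
where the quotient is $+\infty$ if $\rho(x)=0$.

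\begin{theorem}[$\Gamma$-convergence for large exponents]\label{t.gamma}
There is an absolute constant $q_0$ such that, for every $q\ge q_0$, the functionals $G_L$ $\Gamma$-converge to $G_\infty$ in $\vari$ as $L\to\infty$.
\end{theorem}

The recovery sequences are patchworks of combs, so the conjecture of \cite{Z} holds for these exponents. The same $q_0$ is used throughout the paper. We call $\Sigma_L\in\mathcal A_L(\Omega)$ \emph{asymptotically optimal} if the ratio of $C(\Omega,\Sigma_L)$ to the value of \eqref{problem} tends to $1$.

\begin{corollary}\label{c.min}
Let $q\ge q_0$, let $\Sigma_L$ be asymptotically optimal, and put $I:=\int_\Omega g\,a_{\max}^{-1/2}$.
\begin{itemize}
\item[-] \emph{(Density).} The normalized length measures of $\Sigma_L$ converge weakly-* to $I^{-1}g\,a_{\max}^{-1/2}\,dx$.
\item[-] \emph{(Orientation).} Every limit point of $\theta_{\Sigma_L}$ is concentrated on the pairs $(x,\xi)$ with $A(x)\xi=a_{\max}(x)\xi$.
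\item[-] \emph{(Optimal value).} $L^{4/q}C(\Omega,\Sigma_L)\to c_qI^{4/q}$.
\end{itemize}
\end{corollary}

The optimal sets can also be described at the scale $1/L$. Let $d_X$ be the distance function of a nonempty closed set $X$, and put $\mathbf d(X,X'):=\sup_z e^{-|z|}|d_X(z)-d_{X'}(z)|$. This metric induces local Hausdorff convergence. Let $\mathcal C$ be the family of sets congruent to $\R\times\mathbb Z$.

\begin{theorem}[Optimal sets are locally combs]\label{t.rigid}
Let $q\ge q_0$, let $f=1$ and let $A$ be the identity. If $\Sigma_L$ is asymptotically optimal, then the function
\[
x\longmapsto\mathbf d\Big(\frac L{|\Omega|}(\Sigma_L-x),\,\mathcal C\Big)
\]
tends to zero in measure on $\Omega$.
\end{theorem}

These results come from two inequalities for a single domain. Let $P$ denote the perimeter, and let $h(D)$ be the Cheeger constant of $D$, that is, the infimum of $P(U)/|U|$ over smooth open sets $U\Subset D$. A smooth Jordan domain is the interior of a simple closed curve of class $C^\infty$.

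\begin{theorem}[Sharp lower bound for Poincar\'e--Sobolev constants]\label{t.sharp}
For $q\ge q_0$, every smooth Jordan domain $D$ satisfies
\begin{equation}\label{sharp}
C_q(D)\ge c_q\Big(\frac{2|D|}{P(D)}\Big)^{4/q}.
\end{equation}
Hence $C_q(D)\ge c_q(2/h(D))^{4/q}$ for every simply connected domain $D\ne\R^2$, with equality for strips.
\end{theorem}

The inequality \eqref{sharp} with $q=2$ is P\'olya's bound for the first eigenvalue \cite{P}. At the other end of the range, extremals concentrate at a point as $q\to\infty$, and the relevant quantity becomes the conformal radius \cite{RW,FW}. Recall that the conformal radius $r_D(z)$ equals $|F'(0)|$, where $F$ maps the unit disc conformally onto $D$ and $F(0)=z$. Put $r(D):=\sup_Dr_D$.

\begin{theorem}[Area, perimeter and conformal radius]\label{t.radius}
Every smooth Jordan domain $D$ satisfies
\begin{equation}\label{radius}
|D|+\frac\pi2\,r(D)^2\le\frac\pi4\,r(D)P(D).
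\end{equation}
Hence $r(D)\ge4/(\pi h(D))$ for every simply connected domain $D\ne\R^2$, with equality for strips.
\end{theorem}

The quantity $r(D)$ is classical; see \cite{PS,BC} for its relations with torsion and principal frequency. Since it is at least the inradius, interior parallels give $|D|\le r(D)P(D)$. We know of no earlier proof of the sharp constant $\pi/4$.

In both theorems the second assertion follows from the first. Indeed, filling the holes of a smooth set $U\Subset D$ gives finitely many Jordan domains in $D$, and for one of them the ratio of perimeter to area is at most $P(U)/|U|$. A strip of unit width has $h=2$ and $r=2/\pi$.

Theorem~\ref{t.sharp} is not a limiting case of Theorem~\ref{t.radius}: a bound on $C_q(D)$ controls only certain averages of $r_D$, and \eqref{sharp} leaves no room for an error. We show that, near a strip, the difference between $\log r_D$ and these averages is a divergence plus a quadratic term. Both are then absorbed by a remainder in \eqref{radius}.

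\section{Some results on Poincar\'e--Sobolev constants and conformal radii}\label{s.tools}

In this section $c$ and $C$ denote positive absolute constants, which may change from line to line. We identify $\R^2$ with $\mathbb C$.

\subsection{General results}

\begin{remark}[Elementary properties]\label{r.elem}
The constant $C_q$ is monotone under inclusion, and $C_q(\lambda U)=\lambda^{4/q}C_q(U)$. Since $q\ge2$, the constant of an open set is the supremum of the constants of its components, with or without coefficients.

Suppose that $A$ and $f$ are constant, and let $B=A^{-1/2}$. By a change of variables, the constant of $H^1_0(U)$ with these coefficients is $g^{4/q}C_q(BU)$. Moreover
\[
|BU|=\det B\,|U|,\qquad\cH(B\Gamma)=\det B\int_\Gamma|\xi_\Gamma|_x\,d\cH
\]
for rectifiable $\Gamma$, and $B$ maps a strip of width $w$ and normal $\xi$ to a strip of width $w/|\xi|_x$.
\end{remark}

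\begin{lemma}[Smooth exhaustion]\label{l.exh}
Let $\Gamma$ be a continuum of finite length and let $U$ be a union of bounded components of $\R^2\setminus\Gamma$. There are sets $U_k\Subset U$, each a finite union of disjoint smooth Jordan domains, such that every compact subset of $U$ lies in $U_k$ for large $k$, and $\limsup_kP(U_k)\le2\cH(\Gamma)$.
\end{lemma}

\begin{proof}
We use the tube estimate $|\{d_\Gamma<t\}|\le2t\cH(\Gamma)+\pi t^2$ for continua (see \cite[Lemma~4.2]{MT} and \cite{T}). The function $u_k=\min\{1,k(d_\Gamma-k^{-2})_+\}\mathbf 1_U$ has compact support in $U$, and $\limsup_k\int|\nabla u_k|\le2\cH(\Gamma)$. Mollify it at a scale less than $k^{-2}$. By the coarea formula and Sard's theorem, some regular level in $(0,1)$ has length at most $\int|\nabla u_k|$. This level consists of finitely many Jordan curves. Their interiors lie in $U$, because the components of $U$ are simply connected. Let $U_k$ be the union of these interiors.
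\end{proof}

Our reference strip is
\[
S:=\{\zeta=x+it:\ |t|<\pi/2\},\qquad\text{so that}\quad C_q(S)=\pi^{4/q}c_q.
\]
For a simply connected domain $D\neq\mathbb C$ we set
\[
R:=\tfrac12r_D,\qquad E:=\Delta R+R.
\]
The hyperbolic metric of $D$ is $|dz|/R$. If $F$ maps $S$ conformally onto $D$, then
\begin{equation}\label{RF}
R(F(\zeta))=|F'(\zeta)|\cos t.
\end{equation}
In particular $R=\cos t$ and $E=0$ when $D=S$. Liouville's equation $\Delta\log R=-R^{-2}$ can be written as
\begin{equation}\label{liouville}
RE=|\nabla R|^2+R^2-1.
\end{equation}
The hyperbolic cosine of the hyperbolic distance from $0$ to $\zeta$ in $S$ is
\[
W(\zeta):=\cosh x/\cos t.
\]
We use the following consequences of Koebe's theorems (see \cite[Chapter~1]{Pom}):
\begin{equation}\label{koebe}
\tfrac12d_{\partial D}\le R\le2d_{\partial D},\quad|\nabla R|\le2,\quad|\nabla^kR|\le C_kR^{1-k},\quad\Big|\frac{F''}{F'}\Big|\le\frac C{\cos t}.
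\end{equation}
If $D$ is a smooth Jordan domain, its Riemann map extends to a diffeomorphism of the closures \cite[Chapter~3]{Pom}. Then $R\in C^\infty(\overline D)$, with $R=0$ and $|\nabla R|=1$ on $\partial D$.

\subsection{An inequality for the conformal radius}

In $S$, the function $y=\arccos R$ is the distance to the axis, and the field $y\nabla y$ has divergence $1$ and boundary flux density $\pi/2$. For a general domain we correct this field by two terms. One involves $|\nabla y|^2-1$, in the spirit of Payne's $P$-functions \cite{Sp}. The other is built from the null Lagrangian $\det\nabla^2y$. As in the method of interior parallels, simple connectivity enters through the total curvature of level curves.

For $0<y<\pi/2$ define
\begin{gather*}
s=\sin y\cos y,\qquad m=y-s,\qquad n=\big(\tfrac\pi2-y-s\big)\tan^2y,\\
H=\tfrac12(m+n),\qquad K=\tfrac23sH,\qquad\gamma=2H-K'.
\end{gather*}
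The functions $m$ and $n$ are positive, and differentiation gives
\begin{equation}\label{Hid}
2H=\big[(\tfrac\pi2-y)(\tan y-y)\big]',\qquad sH'=n,\qquad\gamma=\tfrac23(m+2H\sin^2y).
\end{equation}
Hence $H,K,\gamma$ are smooth on $[0,\pi/2]$. Also $H\sim\frac\pi4y^2$ at $0$, $H(\pi/2)=\pi/4$, $K(0)=K(\pi/2)=0$, $\gamma\ge0$ and $\int_0^{\pi/2}\gamma=1$.

\begin{lemma}[A positive quadratic form]\label{l.form}
Let $\alpha=(H+m)/s$ and $\beta=\gamma+2K/s$. For $0<y<\pi/2$ and all real $\eta,k$,
\[
\alpha\eta^2+\beta\eta k+2Kk^2\ge\frac{\cos^2y}{18}\,(\alpha\eta^2+2Kk^2).
\]
\end{lemma}

\begin{proof}
Put $a=m/H\in(0,2)$ and $b=\cos y$. Then
\[
\beta=\tfrac23H(a+4-2b^2),\qquad8\alpha K=\tfrac49H^2\cdot12(1+a),
\]
and
\begin{equation}\label{disc}
12(1+a)-(a+4-2b^2)^2=4b^2(a+4-b^2)-(2-a)^2.
\end{equation}
We claim that $(2-a)^2\le8b^2$. This is clear for $y\le\pi/4$. The function $m(y)/\sin^3y$ is increasing, because the ratio $2/(3\cos y)$ of the derivatives is increasing. So for $y\ge\pi/4$ we have $n=m(\frac\pi2-y)\tan^2y\le m(y)\cot y$, and
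\[
2-a=\frac{2n}{m+n}\le\frac{2\cos y}{\sin y+\cos y}\le2b.
\]
The claim follows. Thus \eqref{disc} is at least $4b^2$. Since $12(1+a)\le36$, we get $\beta^2\le(1-b^2/9)\,8\alpha K$. Therefore $|\beta\eta k|\le(1-b^2/18)(\alpha\eta^2+2Kk^2)$.
\end{proof}

For later use we allow a perturbation of $R$ in the interior.

\begin{proposition}[The inequality with a remainder]\label{p.cal}
Let $D$ be a smooth Jordan domain, let $\phi\in C_c^\infty(D)$, and put
\[
v:=Re^{-\phi},\qquad J:=e^{-2\phi}(1+R^2\Delta\phi)-1.
\]
Assume that $v<1$ and $J>-1$ in $D$, and that $v\ge1/2$ on the support of $\phi$. Set $y:=\arccos v$ and $\eta:=|\nabla y|^2-1$. Then
\[
\frac\pi2P(D)-|D|\ge2\pi\int_{\min y}^{\pi/2}\gamma+c\int_Dv^2y\,\eta^2+\int_D(1-H'(y))J-C\int_DJ^2.
\]
\end{proposition}

\begin{proof}
The function $y$ is smooth on $\overline D$. Liouville's equation gives $-v^2\Delta\log v=1+J$, that is,
\begin{equation}\label{eqy}
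s\,\Delta y=J-\eta.
\end{equation}
Here and below, $s,H,K,\dots$ are evaluated at $y$. At a critical point of $y$ we have $\Delta y>0$. Since $\nabla^2y=0$ almost everywhere on $\{\nabla y=0\}$, the critical set is negligible. Elsewhere let $k$ be the second derivative of $y$ in the unit direction orthogonal to $\nabla y$. Then $k/|\nabla y|$ is the curvature of the level curve, and $\det\nabla^2y\le k(\Delta y-k)$.

Consider the smooth field
\[
X:=(y-H\eta)\nabla y-K\big(\Delta y\,\nabla y-\nabla^2y\,\nabla y\big).
\]
On $\partial D$ we have $y=\pi/2$ and $\eta=K=0$, and $\nabla y$ is the outer normal. So $\int_D\dive X=\frac\pi2P(D)$. On the other hand, almost everywhere,
\begin{align*}
\dive X={}&(1+\eta)\big(1-H'\eta-2H(\Delta y-k)-K'k\big)\\
&+(y-H\eta)\Delta y-2K\det\nabla^2y\\
\ge{}&(1+\eta)(1-H'\eta+\gamma k)+(y-2H-3H\eta-2Kk)\Delta y+2Kk^2.
\end{align*}
By \eqref{Hid}, $(y-2H)/s=1-H'$ and $3H/s-H'=\alpha$. Inserting \eqref{eqy}, we find
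\begin{equation}\label{divX}
\dive X\ge1+\gamma k+\big(\alpha\eta^2+\beta\eta k+2Kk^2\big)+(1-H')J-\frac Js(3H\eta+2Kk).
\end{equation}

On the support of $J$ we have $\cos y\ge1/2$, and the functions $H^2/(s^2\alpha)$ and $K/s^2$ are bounded there. By Young's inequality, the last term in \eqref{divX} is at most $\frac{v^2}{36}(\alpha\eta^2+2Kk^2)+CJ^2$ in absolute value. Lemma~\ref{l.form} and the bound $\alpha\ge H/s\ge cy$ now give
\[
\dive X\ge1+\gamma k+cv^2y\,\eta^2+(1-H')J-CJ^2.
\]

It remains to integrate $\gamma k$. Since $\log v$ is superharmonic and $D$ is simply connected, the components of $\{y<\tau\}$ have no holes. So for each regular value $\tau\in(\min y,\pi/2)$, the total curvature of $\{y=\tau\}$ is $2\pi$ times the number of these components. The coarea formula yields $\int_D\gamma k\ge2\pi\int_{\min y}^{\pi/2}\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.radius}]
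Rescale so that $\max R=1$, that is, $r(D)=2$. Apply Proposition~\ref{p.cal} with $\phi=0$ to $\lambda D$, and let $\lambda\uparrow1$. We obtain $|D|+2\pi\le\frac\pi2P(D)$, which is \eqref{radius}.
\end{proof}

\subsection{Domains close to a strip}

When $\phi=0$ we have $\eta\sin^2y=RE$, so the remainder controls $E$. The next lemma shows that $E$ in turn controls the distance from a strip, with linear dependence.

\begin{lemma}[Comparison with a strip]\label{l.strip}
There is an absolute constant $N_0$ with the following property. Let $D\neq\mathbb C$ be simply connected with $R\le2$, let $R(z_0)\ge1/2$, and put
\begin{equation}\label{delta}
\delta=\delta(z_0):=\Big(\int_De^{-|z-z_0|}R^4E^2\Big)^{1/2}.
\end{equation}
Then there are a conformal map $F$ of $S$ onto $D$, a number $t_0\in[-\frac\pi3,\frac\pi3]$ and a unit complex number $\omega$ such that
\[
F(it_0)=z_0,\qquad F'=\omega e^\psi,\qquad|\psi|\le C\delta\,W^{N_0}\quad\text{in }S.
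\]
\end{lemma}

\begin{proof}
By \eqref{liouville} and \eqref{koebe}, $\delta\le C$. Let $\varrho(z)$ be the hyperbolic distance from $z_0$. Then $|z-z_0|\le2\varrho(z)$ and $R(z)\ge\frac12e^{-2\varrho(z)}$. In this proof, $a\preceq b$ means that $|a|\le Ce^{C\varrho(z)}b$.

\smallskip
- \emph{Step 1: the Schwarzian derivative is almost constant.} Put $T:=4R_{zz}/R$. Differentiating \eqref{liouville} shows that $T$ is holomorphic. It follows that
\begin{equation}\label{ET}
E_z=R_z+TR_{\bar z},\qquad\Delta E-E=(|T|^2-1)R.
\end{equation}
By \eqref{koebe}, any fixed derivative of $1/R$ or of $T$ is $\preceq1$. Fix $z\in D$ and let $B=B(z,R(z)/4)$. On $B$ the function $R$ is comparable to $R(z)$, so $\int_B|E|\preceq\delta$. By the second identity in \eqref{ET},
\begin{equation}\label{weakT}
\int\chi\,(|T|^2-1)\preceq\delta\qquad\text{whenever $\chi\in C_c^\infty(B)$ and $\|\chi\|_{C^2}\preceq1$.}
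\end{equation}

Let $\chi_0\ge0$ be a standard radial mollifier supported in $B$. Since $\Delta|T|^2=4|T'|^2$, the choice $\chi=\Delta\chi_0$ gives $|T'(z)|^2\le\int\chi_0|T'|^2\preceq\delta$. This holds at every $z$, so the choice $\chi=\chi_0$ gives $|T|^2-1\preceq\sqrt\delta$ everywhere.

We now improve $\sqrt\delta$ to $\delta$. If $|T|\ge1/2$ on $B$, then
\[
T'(z)=\int\frac{\chi_0}{\overline T}\,\partial_z(|T|^2-1)=-\int\frac{\partial_z\chi_0}{\overline T}\,(|T|^2-1)\preceq\delta.
\]
Otherwise the preceding bound forces $1\preceq\delta$ at $z$, and $T'(z)\preceq\delta$ follows from $T'\preceq1$. Using \eqref{weakT} once more, we get $|T|^2-1\preceq\delta$.

Rotate $D$ so that $T(z_0)\ge0$; this rotation accounts for $\omega$. Integration of $T'$ along geodesics gives $T-1\preceq\delta$. Interior estimates for the second equation in \eqref{ET} give $|E(z_0)|+|\nabla E(z_0)|\le C\delta$.

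\smallskip
- \emph{Step 2: the conformal map.} At $z_0$, the first identity in \eqref{ET} gives $\partial_1R=O(\delta)$, and then \eqref{liouville} gives $R^2+(\partial_2R)^2=1+O(\delta)$. Since $R(z_0)\ge1/2$, there is $|t_0|\le\pi/3$ with
\[
R(z_0)=\cos t_0+O(\delta),\qquad\partial_2R(z_0)=-\sin t_0+O(\delta).
\]
Choose $F$ with $F(it_0)=z_0$ and $F'(it_0)>0$, and let $\psi=\log F'$ be real at $it_0$. By \eqref{RF} and its first derivatives, $|\psi(it_0)|+|\psi'(it_0)|\le C\delta$. Differentiating \eqref{RF} twice gives
\[
2\psi''=(\psi')^2+(T\circ F)\,e^{2\psi}-1.
\]

Fix $\zeta\in S$. The segment from $it_0$ to $\zeta$ has length at most $C+\log W(\zeta)$, and $e^{\varrho\circ F}\le CW(\zeta)$ on it. As long as $\Psi:=|\psi|+|\psi'|\le1$, the derivative of $\Psi$ along the segment is therefore at most $C\Psi+C\delta W(\zeta)^C$. By Gronwall's lemma there are absolute constants $C_1,N_1$ such that $|\psi(\zeta)|\le C_1\delta W(\zeta)^{N_1}$ whenever the right-hand side is less than $1$. In the remaining case, \eqref{koebe} gives $|\psi(\zeta)|\le CW(\zeta)\le C\delta W(\zeta)^{N_1+1}$.
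\end{proof}

\subsection{The sharp lower bound for constant coefficients}

We can now replace the pointwise condition $R\le1$ by a condition on averages. Call a measure on $S$ \emph{symmetric} if it is invariant under $\zeta\mapsto\bar\zeta$ and $\zeta\mapsto-\zeta$.

\begin{proposition}[Averaged conformal radii]\label{p.avg}
There are absolute constants $N,\eps_0>0$ with the following property. Let $\mu$ be a symmetric probability measure on $S$ with $\int|\zeta|W^N\,d\mu\le\eps_0$. Let $D$ be a smooth Jordan domain such that
\begin{equation}\label{hyp}
\int_S\log|F'|\,d\mu\le0\qquad\text{for every conformal map $F$ of $S$ onto $D$.}
\end{equation}
Then $R\le2$ and
\begin{equation}\label{stab}
|D|+c\int_DR^4E^2\le\frac\pi2P(D).
\end{equation}
\end{proposition}

\begin{proof}
We write $\eps$ for $\eps_0$; it will be chosen small at the end. We construct a function $\phi$ for which Proposition~\ref{p.cal} applies and the terms containing $J$ can be absorbed.

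By \eqref{koebe}, $|\log F'(\zeta)-\log F'(0)|\le C|\zeta|W(\zeta)$. Every point of $D$ equals $F(0)$ for some $F$, so \eqref{RF} and \eqref{hyp} give
\begin{equation}\label{rough}
\log R\le C\eps\quad\text{in }D.
\end{equation}
In particular $R\le2$.

\smallskip
- \emph{Step 1: local coordinates.} Let $\{z_j\}$ be a maximal $\frac1{100}$-separated subset of $\{R\ge\frac9{10}\}$. It is finite and possibly empty. Put $B_j=B(z_j,\frac1{10})\Subset D$ and $B_j'=B(z_j,\frac1{50})$. These discs have bounded overlap. Choose $0\le\chi_j\in C_c^\infty(B_j')$, with uniformly bounded derivatives, such that $\sum\chi_j=1$ on $\{R\ge\frac9{10}\}$.

Let $\delta_j,F_j,t_j,\omega_j,\psi_j$ be given by Lemma~\ref{l.strip} at $z_j$. Since $D$ is not a strip, $0<\delta_j\le C$. By \eqref{delta}, $\delta_l^2\ge\frac12\delta_j^2$ whenever $B_l$ meets $B_j$, and
\begin{equation}\label{sumdelta}
\sum_j\delta_j^2\le C\int_DR^4E^2.
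\end{equation}
On $B_j$ we use the Cartesian coordinates
\[
x+it=\zeta_j(z):=it_j+\overline{\omega_j}(z-z_j),
\]
in which $\omega_j$ is the direction of the $x$-axis and $\cos t\ge2/5$. The set $F_j^{-1}(B_j)$ lies in a fixed compact subset of $S$. So Lemma~\ref{l.strip} and \eqref{RF} give
\begin{equation}\label{local}
F_j^{-1}=\zeta_j+O(\delta_j),\qquad R=\cos t+O(\delta_j)\qquad\text{on }B_j.
\end{equation}

We adopt two conventions. First, in Steps 1--4 the $O$-estimates for functions also hold for their derivatives up to any fixed order. This follows from Cauchy's estimates in $S$, where each derivative costs a factor $CW$. Only finitely many derivatives are used, and $N$ is chosen larger than all the powers of $W$ that occur. Second, a quantity known to be $O(\eps)$ is automatically $O(\eps\delta_j^2)$ unless $\delta_j$ is smaller than a fixed absolute constant. When proving such an estimate we may thus assume that $\delta_j$ is small.

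\smallskip
- \emph{Step 2: the averaging error is a derivative.} For a conformal map $F$ of $S$ onto $D$ and real $x$, put
\[
h_F(x):=-\re\int_S\Big(\int_x^{x+\sigma}\log F'(\zeta)\,d\zeta\Big)d\mu(\sigma).
\]
Adding a constant to $\log F'$ does not change $h_F$, because $\int\sigma\,d\mu=0$. By \eqref{RF} and \eqref{hyp},
\begin{equation}\label{hF}
h_F'(0)=\log|F'(0)|-\int_S\log|F'|\,d\mu\ge\log R(F(0)).
\end{equation}
Write $h_j=h_{F_j}$. Lemma~\ref{l.strip} gives $h_j=O(\eps\delta_j)$ on $[-2,2]$.

We need to know how $h_F$ depends on the choice of $F$. Let $\delta_j$ be small, let $x_0\in[-1,1]$, and let $M$ be an element of the Lie group $\operatorname{Aut}(S)$ at distance $O(\delta_j)$ from the identity. We claim that $F=F_j(x_0+M(\cdot))$ satisfies
\begin{equation}\label{inv}
h_F(x)=h_j(x+x_0)+O(\eps\delta_j^2)\qquad\text{for }|x|\le1.
\end{equation}
Indeed, $M$ is the time-one flow of a field
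\[
Z(\zeta)=a_0+ia_1e^\zeta+ia_2e^{-\zeta},\qquad a_k\in\R,\quad a_k=O(\delta_j).
\]
The field and its derivatives are $O(\delta_jW)$, and the flow changes $W$ by a bounded factor. Hence $M(\zeta)=\zeta+O(\delta_jW)$ and $\log M'=Z'+O(\delta_j^2W^2)$. So, up to an additive constant,
\[
\log F'(\zeta)=\psi_j(\zeta+x_0)+Z'(\zeta)+O(\delta_j^2W^{N_0+2}).
\]
The contribution of $Z'$ to $h_F$ is $-\re\int(Z(x+\sigma)-Z(x))\,d\mu(\sigma)$. This vanishes, since $\int e^{\pm\sigma}d\mu$ is real. The claim follows.

\smallskip
- \emph{Step 3: gluing.} On $B_j$ define the vector field $V_j:=h_j(x)\,\omega_j$. We claim that
\begin{equation}\label{overlap}
V_l=V_j+O(\eps\delta_j^2)\qquad\text{on }B_j\cap B_l.
\end{equation}
Let $\delta_j$ be small. Comparing the two expressions for the Hessian of $R$ given by \eqref{local}, we find $\omega_l=\pm\omega_j+O(\delta_j)$. Replacing $F_l(\zeta)$ by $F_l(-\zeta)$ changes the signs of $\omega_l$ and $\zeta_l$ and turns $h_l(x)$ into $-h_l(-x)$, so it leaves $V_l$ unchanged. We may therefore assume that the sign is $+$.

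Comparing the gradients of $R$ then gives $\im\zeta_l=\im\zeta_j+O(\delta_j)$. Thus $\zeta_j=\zeta_l+x_0+O(\delta_j)$ on $B_j\cap B_l$, with $x_0$ real and $|x_0|\le1/5$. By \eqref{local}, the automorphism $M=F_j^{-1}\circ F_l-x_0$ agrees with the identity to first order, up to $O(\delta_j)$, at a point of a fixed compact subset of $S$. An automorphism is determined smoothly by these data, so $M$ is at distance $O(\delta_j)$ from the identity. Now \eqref{inv} and $h_j=O(\eps\delta_j)$ give \eqref{overlap}.

Fix a smooth function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,\frac9{10}]$ and $\chi=1$ on $[\frac{19}{20},\infty)$. For a constant $\Lambda\geq1$ to be chosen, define
\[
V:=\chi(R)\sum_l\chi_lV_l,\qquad\phi:=\dive V+\Lambda\eps\sum_l\delta_l^2\chi_l.
\]
Both are smooth and supported in $\bigcup_lB_l'$. By \eqref{local} and \eqref{overlap},
\begin{equation}\label{V}
V=\chi(\cos t)\,h_j(x)\,\omega_j+O(\eps\delta_j^2)\qquad\text{on }B_j.
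\end{equation}

\smallskip
- \emph{Step 4: the function $v=Re^{-\phi}$ is less than $1$.} In this step $\Lambda\eps$ is small and the constants do not depend on $\Lambda$. Suppose that $v$ has its maximum at $z$ and $v(z)\ge1$. Since $|\phi|\le C\Lambda\eps$, we have $R(z)>\frac{19}{20}$, and $z\in B_j'$ for some $j$. We claim that
\begin{equation}\label{atmax}
\log R(z)\le\dive V(z)+C\eps\delta_j^2.
\end{equation}
By \eqref{rough} we may assume that $\delta_j$ is small. Let $x+it=\zeta_j(z)$. We have $\nabla\log R(z)=\nabla\phi(z)=O(\delta_j)$, so \eqref{local} gives $t=O(\delta_j)$ and $F_j^{-1}(z)=x+O(\delta_j)$. Hence there is $M\in\operatorname{Aut}(S)$, at distance $O(\delta_j)$ from the identity, such that $F=F_j(x+M(\cdot))$ maps $0$ to $z$. By \eqref{hF}, \eqref{inv} and \eqref{overlap},
\[
\log R(z)\le h_F'(0)=h_j'(x)+O(\eps\delta_j^2)=\dive V(z)+O(\eps\delta_j^2).
\]
This proves \eqref{atmax}.

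On the other hand, $\phi(z)\ge\dive V(z)+\frac12\Lambda\eps\delta_j^2$. If $\Lambda$ is a large enough absolute constant, it follows that $v(z)<1$, a contradiction. We fix such a $\Lambda$.

On $B_j$ we now have $\phi=O(\eps\delta_j)$, $J=O(\eps\delta_j)$ and
\begin{equation}\label{vlocal}
v=\cos t+O(\delta_j).
\end{equation}
So Proposition~\ref{p.cal} applies for small $\eps$. Put $Y:=R^2\Delta V-2V$. By \eqref{local} and \eqref{V}, $\nabla R\cdot\Delta V=O(\eps\delta_j^2)$ on $B_j$. Therefore
\begin{equation}\label{JY}
J=-2\phi+R^2\Delta\phi+O(\eps^2\delta_j^2)=\dive Y+O(\eps\delta_j^2).
\end{equation}
Also by \eqref{V}, the $x$-component of $Y$ is $O(\eps\delta_j)$ and its $t$-component is $O(\eps\delta_j^2)$.

\smallskip
- \emph{Step 5: the derivative of $y$ along the strip.} Let $y$ and $\eta$ be as in Proposition~\ref{p.cal}, and put $\mathcal E_j:=\int_{B_j'}y\,\eta^2$. We prove that
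\begin{equation}\label{yx}
|\nabla y|\le C\ \text{ on }B_j',\qquad\delta_j\int_{B_j'}|y_x|\le C(\delta_j^2+\mathcal E_j).
\end{equation}
The function $1-v$ is positive and bounded in $C^2(B_j)$. Taylor's formula gives Glaeser's inequality $|\nabla v|^2\le C(1-v)$ on $B_j'$, and the first bound follows. This also gives the second bound unless $\delta=\delta_j$ is small, which we now assume.

We first show that
\begin{equation}\label{point}
y_x^2\le C\delta\,(|\eta|+\delta)\qquad\text{on }B_j'.
\end{equation}
Since $v_x=O(\delta)$, it suffices to consider a point where $y$ is smaller than a fixed absolute constant. By \eqref{vlocal}, for $|a|,|b|\le\frac1{50}$,
\[
1>v(x+a,t+b)\ge v\cos b+v_t\sin b+av_x-C_2\delta(a^2+b^2),
\]
where $v,v_t,v_x$ on the right are evaluated at $(x,t)$. Take $b=\arctan(v_t/v)=O(y)$ and $a=v_x/(2C_2\delta)$, with $C_2$ so large that $|a|\le\frac1{50}$. Since $v^2+v_t^2=1+\eta\sin^2y-v_x^2$, we obtain
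\[
\frac{v_x^2}{4C_2\delta}\le1-\sqrt{v^2+v_t^2}+C\delta y^2\le|\eta|\sin^2y+v_x^2+C\delta y^2.
\]
As $\delta$ is small and $v_x=-y_x\sin y$, this is \eqref{point}.

Next, $v_{tt}\le-c$ on $B_j$. On each chord of $\overline{B_j'}$ parallel to the $t$-axis, let $t_*$ be the maximum point of $v$. Then $1-v\ge c(t-t_*)^2$ on the chord, so $y\ge c|t-t_*|$. Consequently $\int_{B_j'}y^{-1/3}\le C$, and H\"older's inequality gives $\int_{B_j'}|\eta|^{1/2}\le C\mathcal E_j^{1/4}$. By \eqref{point} and Young's inequality,
\[
\delta\int_{B_j'}|y_x|\le C\delta^2+C\delta^{3/2}\mathcal E_j^{1/4}\le C(\delta^2+\mathcal E_j).
\]

\smallskip
- \emph{Step 6: conclusion.} Put $\mathcal E:=\int_Dv^2y\,\eta^2$, so that $\sum_j\mathcal E_j\le C\mathcal E$. We have $\eta\sin^2y=|\nabla v|^2+v^2-1$. By \eqref{liouville}, this differs from $RE$ by at most $C\eps\delta_j$ on $B_j'$, and it equals $RE$ outside these discs. Thus $\int_DR^4E^2\le C\mathcal E+C\eps^2\sum_j\delta_j^2$. For small $\eps$, \eqref{sumdelta} gives
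\begin{equation}\label{coer}
\sum_j\delta_j^2+\int_DR^4E^2\le C\mathcal E.
\end{equation}
In particular $\int_DJ^2\le C\eps^2\mathcal E$. Using \eqref{JY}, an integration by parts and \eqref{yx}, we find
\begin{align*}
\Big|\int_D(1-H'(y))J\Big|&\le\Big|\int_DH''(y)\,\nabla y\cdot Y\Big|+C\eps\sum_j\delta_j^2\\
&\le C\eps\sum_j\Big(\delta_j\int_{B_j'}|y_x|+\delta_j^2\Big)\le C\eps\,\mathcal E.
\end{align*}
Proposition~\ref{p.cal} now gives $\frac\pi2P(D)-|D|\ge(c-C\eps)\mathcal E$. For small $\eps$, this and \eqref{coer} prove \eqref{stab}.
\end{proof}

The measure $\mu$ will come from the extremal of the strip. For every $q>2$, the supremum defining $C_q(S)$ is attained by a positive function $u_q$ that is even in $x$ and $t$, nonincreasing in $|x|$ and $|t|$, and tends to zero at infinity. This goes back to Amick and Toland and to Bona, Bose and Turner; see \cite[Main Theorem]{BBP}. By elliptic regularity $u_q$ is continuous on $\overline S$. We normalize $\|\nabla u_q\|_2=1$ and put
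\[
\kappa_q:=\|u_q\|_q,\qquad d\mu_q:=\kappa_q^{-q}u_q^q\,dx\,dt.
\]
Then $\mu_q$ is a symmetric probability measure, and $-\Delta u_q=\kappa_q^{-q}u_q^{q-1}$.

\begin{lemma}[Concentration of the extremal]\label{l.conc}
For every fixed $N$, we have $\int_S|\zeta|W^N\,d\mu_q\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Since $H^1_0(S)$ contains unbounded functions, $\kappa_q\to\infty$. Write $u=u_q$, fix $0<r<1$ and let $Q=(-r,r)^2$. We have
\[
u(x,0)^2\le\frac\pi2\int u_t(x,t)^2\,dt,\qquad u(0,t)^2\le\int(u^2+u_x^2)(x,t)\,dx,
\]
and $\|u\|_2\le\|\nabla u\|_2=1$. Average these inequalities over $|x|<r$ and $|t|<r$ respectively. By the monotonicity of $u$, we get $u^2\le1/r$ in $S\setminus Q$. So for large $q$ we have $-\Delta u\le u/4$ in $S\setminus\overline Q$.

The function $b=W^{-1/2}$ satisfies
\[
-\Delta b/b=1+\tfrac14\tan^2t-\tfrac34\tanh^2x\ge\tfrac14.
\]
Choose $C_r$, independent of $q$, with $u\le C_rb$ on $\partial Q$. For $\tau>0$, the function $w=(u-C_rb-\tau\cos\frac t2)_+\mathbf 1_{S\setminus Q}$ has compact support in $S$ and satisfies $\int|\nabla w|^2\le\frac14\int w^2$. By Poincar\'e's inequality in $S$, $w=0$. Hence $u\le C_rW^{-1/2}$ in $S\setminus Q$, and
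\[
\int_S|\zeta|W^Nd\mu_q\le2r\sup_QW^N+\Big(\frac{C_r}{\kappa_q}\Big)^q\int_S|\zeta|W^{N-q/2}\,dx\,dt.
\]
Let $q\to\infty$ and then $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Let $N,\eps_0$ be as in Proposition~\ref{p.avg}. By Lemma~\ref{l.conc} there is $q_0>2$ such that $\int|\zeta|W^Nd\mu_q\le\eps_0$ for all $q\ge q_0$. Fix such a $q$, and suppose that $C_q(D)\le C_q(S)$.

We use conformal transplantation, as in \cite{PS}. If $F$ maps $S$ conformally onto $D$, then $u_q\circ F^{-1}\in H^1_0(D)$ has unit Dirichlet integral. Therefore $\int_Su_q^q|F'|^2\le\kappa_q^q$, that is, $\int|F'|^2d\mu_q\le1$. Jensen's inequality gives \eqref{hyp}. We have shown that
\begin{equation}\label{impl}
C_q(D)\le C_q(S)\quad\Longrightarrow\quad R\le2\ \text{ and \eqref{stab} holds}.
\end{equation}
Any $D$ can be rescaled so that $C_q(D)=C_q(S)=\pi^{4/q}c_q$. Then $2|D|/P(D)\le\pi$, which is \eqref{sharp}.
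\end{proof}

\begin{corollary}[Lower bound for networks]\label{c.net}
Let $q\ge q_0$, and let $\Gamma$ and $U\neq\emptyset$ be as in Lemma~\ref{l.exh}. Then
\begin{equation}\label{net}
C_q(U)\ge c_q\Big(\frac{|U|}{\cH(\Gamma)}\Big)^{4/q}.
\end{equation}
Moreover, define $R$ and $E$ on each component of $U$. If $C_q(U)\le C_q(S)$, then $R\le2$ and
\begin{equation}\label{netstab}
|U|+c\int_UR^4E^2\le\pi\,\cH(\Gamma).
\end{equation}
\end{corollary}

\begin{proof}
If $C_q(U)\le C_q(S)$, apply \eqref{impl} to the components of $U_k$ and add the inequalities. By Carath\'eodory's kernel theorem \cite[Chapter~1]{Pom}, the conformal radii of $U_k$ converge to that of $U$, locally uniformly with all derivatives. Fatou's lemma gives \eqref{netstab}, and \eqref{net} follows by scaling.
\end{proof}

\section{The $\Gamma$-liminf inequality}\label{s.inf}

In this section and the next, $o_\tau(1)$ denotes a quantity that does not depend on $L$ and tends to zero with $\tau$.

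\begin{proposition}[$\Gamma$-liminf inequality]\label{p.inf}
Let $q\ge q_0$. If $\theta_L\to\theta$ in $\vari$, then $\liminf_LG_L(\theta_L)\ge G_\infty(\theta)$.
\end{proposition}

\begin{proof}
Along a subsequence we may assume that $\theta_L=\theta_{\Sigma_L}$ with $\Sigma_L\in\mathcal A_L(\Omega)$, and that $G_L(\theta_L)$ tends to the lower limit, written as $c_qM^{4/q}$ with $M<\infty$.

Let $Q\subset\Omega$ be a closed square with centre $x_0$ and side $\tau$. The set $(\Sigma_L\cap Q)\cup\partial Q$ is connected unless $\Sigma_L$ lies in the interior of $Q$; in that case we add a segment joining $\Sigma_L$ to $\partial Q$. Call the resulting continuum $\Gamma_L$. Functions in $H^1_0(Q\setminus\Gamma_L)$ are admissible for $C(\Omega,\Sigma_L)$. Freezing the coefficients at $x_0$ and using Remark~\ref{r.elem} and \eqref{net}, we get
\[
C(\Omega,\Sigma_L)\ge(1-o_\tau(1))\,c_q\left(\frac{g(x_0)|Q|}{\int_{\Gamma_L}|\xi_{\Gamma_L}|_x\,d\cH(x)}\right)^{4/q}.
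\]
The length of $\Gamma_L\setminus\Sigma_L$ is bounded, $\cH(\Sigma_L)\le L$, and $Q$ is closed. Hence
\[
\limsup_{L\to\infty}\frac1L\int_{\Gamma_L}|\xi_{\Gamma_L}|_x\,d\cH\le\int_{Q\times\Pj}|\xi|_x\,d\theta.
\]
It follows that $(1-o_\tau(1))g(x_0)|Q|\le M\int_{Q\times\Pj}|\xi|_x\,d\theta$. Divide by $|Q|$ and let $\tau\to0$. The differentiation theorem for measures gives $g(x_0)\le M\rho(x_0)\int|\xi|_{x_0}\,d\nu_{x_0}$ for almost every $x_0$. Thus $G_\infty(\theta)\le c_qM^{4/q}$.
\end{proof}

\section{The $\Gamma$-limsup inequality}\label{s.sup}

The construction is a variant of the one in \cite{TZ2,Z}, and it works for all $q>2$. Since $\Omega$ is a Lipschitz domain, we can fix a continuum $\Gamma_0\subset\cO$ of finite length that contains $\partial\Omega$.

\begin{proposition}[$\Gamma$-limsup inequality]\label{p.sup}
Let $q>2$. For every $\theta\in\vari$ there are $\theta_L\to\theta$ with $\limsup_LG_L(\theta_L)\le G_\infty(\theta)$.
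\end{proposition}

\begin{proof}
We may assume that $G_\infty(\theta)=c_qM^{4/q}$ with $0<M<\infty$. Fix a small $\tau>0$, and let $Q_i$ be the open squares of a grid of side $\tau$ that meet $\Omega$. Partition $\cO$ into Borel sets $\Omega_i$ with $Q_i\cap\Omega\subset\Omega_i\subset\overline{Q_i\cap\Omega}$, and partition $\Pj$ into finitely many arcs $I_k$ of length at most $\tau$. Pick $x_i\in\Omega_i$ and $\xi_k\in I_k$, and put
\[
m_{ik}:=\theta(\Omega_i\times I_k),\qquad n_i:=\frac1{|\Omega_i|}\sum_km_{ik}|\xi_k|_{x_i}.
\]
By the definition of $M$, $\int_{\Omega_i}g\le M\int_{\Omega_i\times\Pj}|\xi|_x\,d\theta$. Hence
\begin{equation}\label{ni}
g(x_i)\le(1+o_\tau(1))Mn_i.
\end{equation}

Cut $Q_i$ by horizontal lines into rectangles $Q_{ik}$, one for each $k$ with $m_{ik}>0$, such that $|Q_{ik}\cap\Omega|=m_{ik}|\xi_k|_{x_i}/n_i$. Let $\ell=(1-\tau)L$. In $Q_{ik}$ draw the parallel chords with normal $\xi_k$ and spacing $|\xi_k|_{x_i}/(n_i\ell)$. Let $\Sigma_L$ consist of $\Gamma_0$ and of the parts in $\cO$ of these chords and of the sides of the rectangles. Each point of $\Sigma_L$ can be joined to $\Gamma_0$ along chords and sides, so $\Sigma_L$ is a continuum.

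Since $|\partial\Omega|=0$, the chords equidistribute in $Q_{ik}\cap\Omega$ and have total length $\ell m_{ik}+o(L)$ there. Thus $\cH(\Sigma_L)=\ell+o(L)\le L$ for large $L$. Moreover $\theta_{\Sigma_L}$ converges to the measure $\theta^\tau$ that spreads the mass $m_{ik}$ uniformly over $(Q_{ik}\cap\Omega)\times\{\xi_k\}$.

Each component of $\Omega\setminus\Sigma_L$ lies in some $Q_{ik}$, and in a strip with normal $\xi_k$ and width $|\xi_k|_{x_i}/(n_i\ell)$. Remark~\ref{r.elem} and \eqref{ni} give
\[
L^{4/q}C(\Omega,\Sigma_L)\le(1+o_\tau(1))\,c_q\max_i\Big(\frac{g(x_i)L}{n_i\ell}\Big)^{4/q}\le(1+o_\tau(1))\,G_\infty(\theta).
\]
Since $\theta^\tau\to\theta$ as $\tau\to0$ and $\vari$ is metrizable, a diagonal argument concludes the proof.
\end{proof}

Propositions~\ref{p.inf} and~\ref{p.sup} prove Theorem~\ref{t.gamma}.

\section{Asymptotically optimal configurations}\label{s.opt}

\begin{proof}[Proof of Corollary~\ref{c.min}]
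The space $\vari$ is compact. By Theorem~\ref{t.gamma}, $G_L(\theta_{\Sigma_L})\to\min G_\infty$, and every limit point of $\theta_{\Sigma_L}$ minimizes $G_\infty$. If $G_\infty(\theta)=c_qM^{4/q}<\infty$, then almost everywhere
\[
g\le M\rho\int|\xi|_x\,d\nu_x\le M\rho\,a_{\max}^{1/2}.
\]
Since $\int\rho\le1$, we get $M\ge I$. Equality holds exactly when $\rho=I^{-1}g\,a_{\max}^{-1/2}$, which leaves no singular part, and $\nu_x$ is concentrated on the top eigenspace of $A(x)$ for almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rigid}]
Define $\lambda=\lambda_L$ by $\lambda^{4/q}C(\Omega,\Sigma_L)=C_q(S)$. By Corollary~\ref{c.min}, $\lambda\sim\pi L/|\Omega|$. Let $\Gamma_L'$ be the union of $\Gamma_0$ and a shortest segment from $\Sigma_L$ to $\partial\Omega$. Put $\Gamma_L=\lambda(\Sigma_L\cup\Gamma_L')$ and $U_L=\lambda\Omega\setminus\Gamma_L$. Then $C_q(U_L)\le C_q(S)$ and $\pi\cH(\Gamma_L)\le(1+o(1))|U_L|$. By \eqref{netstab},
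\[
\int_{U_L}R^4E^2=o(|U_L|).
\]

Fix $k\ge1$. We apply Chebyshev's inequality, the Hardy--Littlewood maximal inequality for the length measure of $\Gamma_L$, and the tube estimate for $\lambda\Gamma_L'$. They give numbers $\eps_L\to0$ such that all $z\in U_L$, outside a set of measure $(C/k+o(1))|U_L|$, satisfy
\begin{gather*}
\int_{U_L}e^{-|\,\cdot\,-z|}R^4E^2\le\eps_L,\qquad d_{\lambda\Gamma_L'}(z)\ge\sqrt\lambda,\\
\cH(\Gamma_L\cap B(z,r))\le kr^2\quad\text{for all }r>0.
\end{gather*}
Take any sequence $z_L$ of such points. Since $R\le2$, we have $d_{\Gamma_L}(z_L)\le4$. So along a subsequence $\Gamma_L-z_L$ converges for $\mathbf d$ to a closed set $X$, and $\lambda\Sigma_L-z_L$ has the same limit. As $k$ is arbitrary, it suffices to prove that $X$ is congruent to $\R\times\pi\mathbb Z$.

Since $\Gamma_L$ is connected, a disc of radius $\tau<1$ centred on $\Gamma_L$ contains length at least $\tau$. A covering argument gives $|\{d_{\Gamma_L}<\tau\}\cap B(z_L,r)|\le Ck\tau(r+2)^2$. Hence $|X|=0$.

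Let $D$ be a component of $\R^2\setminus X$. By the kernel theorem, $D$ is simply connected and its conformal radius is the locally smooth limit of those of $U_L-z_L$. So $E=0$ in $D$, that is, $|\nabla R|^2=1-R^2$. Following a gradient line of $R$ upwards, we reach a point where $R\ge1/2$. Lemma~\ref{l.strip}, with $\delta=0$, shows that $D$ is a strip of width $\pi$. Disjoint strips are parallel, and these strips cover almost all of the plane. Therefore $X$ is congruent to $\R\times\pi\mathbb Z$.
\end{proof}

\section{The remaining exponents}\label{s.open}

We have not computed $q_0$, and we do not settle the conjecture of \cite{Z} for $2<q<q_0$ or for $p\ne2$. The assumption $p=2$ is needed for the conformal invariance of the energy. The size of $q$ is used only through Lemma~\ref{l.conc}.

For every $q>2$, Theorem~\ref{t.radius} still gives a lower bound of the conjectured form. Transplanting the radial extremal of a disc, and using that $|F'|^2$ is subharmonic, one obtains $C_q(D)\ge C_q(B(0,r(D)))$. So \eqref{sharp}, \eqref{net} and Proposition~\ref{p.inf} hold for all $q>2$ if $c_q$ is replaced by the constant of the disc of radius $2/\pi$.

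\begin{openproblem}[The intermediate exponents]
Does \eqref{sharp} hold for every $q>2$?
\end{openproblem}

By Lemma~\ref{l.exh} and Sections~\ref{s.inf} and~\ref{s.sup}, a positive answer would extend Theorem~\ref{t.gamma} and Corollary~\ref{c.min} to all $q>2$.

\begin{thebibliography}{99}

\bibitem{BC} R. Ba\~nuelos and T. Carroll, \emph{Brownian motion and the fundamental frequency of a drum}, Duke Math. J. 75 (1994), 575--602.

\bibitem{BB} F. Bozzola and L. Brasco, \emph{The role of topology and capacity in some bounds for principal frequencies}, J. Geom. Anal. 34 (2024), article 299.

\bibitem{B} L. Brasco, \emph{On principal frequencies and isoperimetric ratios in convex sets}, arXiv:1806.08947.

\bibitem{BBP} L. Brasco, L. Briani and F. Prinari, \emph{Extremals for Poincar\'e--Sobolev sharp constants in Steiner symmetric sets}, arXiv:2505.11084.

\bibitem{BS} G. Buttazzo and F. Santambrogio, \emph{Asymptotical compliance optimization for connected networks}, Netw. Heterog. Media 2 (2007), 761--777.

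\bibitem{FW} M. Flucher and J. Wei, \emph{Semilinear Dirichlet problem with nearly critical exponent, asymptotic location of hot spots}, Manuscripta Math. 94 (1997), 337--346.

\bibitem{MT} S. J. N. Mosconi and P. Tilli, \emph{$\Gamma$-convergence for the irrigation problem}, J. Convex Anal. 12 (2005), 145--158.

\bibitem{P} G. P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. 24 (1960), 413--419.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RW} X. Ren and J. Wei, \emph{On a two-dimensional elliptic problem with large exponent in nonlinearity}, Trans. Amer. Math. Soc. 343 (1994), 749--763.

\bibitem{Sp} R. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

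\bibitem{T} P. Tilli, \emph{Compliance estimates for two-dimensional problems with Dirichlet region of prescribed length}, Netw. Heterog. Media 7 (2012), 127--136.

\bibitem{TZ1} P. Tilli and D. Zucco, \emph{Asymptotics of the first Laplace eigenvalue with Dirichlet regions of prescribed length}, SIAM J. Math. Anal. 45 (2013), 3266--3282.

\bibitem{TZ2} P. Tilli and D. Zucco, \emph{Where best to place a Dirichlet condition in an anisotropic membrane?}, SIAM J. Math. Anal. 47 (2015), 2699--2721.

\bibitem{Z} D. Zucco, \emph{Dirichlet conditions in Poincar\'e--Sobolev inequalities: the sub-homogeneous case}, Calc. Var. Partial Differential Equations 58 (2019).

\end{thebibliography}

\end{document}
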